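\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{reduction}{Reduction}
\renewcommand{\thereduction}{\Roman{reduction}}
\numberwithin{equation}{section}

\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Syp}{\mathrm{Sp}}

\begin{document}

\begin{center}
\LARGE
\textbf{The optimal exponent for products of three conjugacy classes in the alternating group}
\bigskip
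\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{110mm}
\small
\textbf{Abstract.} Let $C_1,C_2,C_3$ be conjugacy classes of $G=\Alt(n)$ whose sizes multiply to at least $|G|^{2+\varepsilon}$. We show that, for $n$ large, every $g\in G$ has at least $K^{-n}|C_1||C_2||C_3|/|G|$ factorizations $g=x_1x_2x_3$ with $x_i\in C_i$, where $K$ depends only on $\varepsilon$. The exponent $2$ is optimal and the exponential loss is unavoidable. In particular, Dona's covering theorem for three classes of size at least $|G|^{1-\delta}$ holds exactly when $\delta<\frac13$.

For finite simple groups of Lie type, we show that the product of three normal subsets of size at least $|G|^{8/9+\varepsilon}$ is asymptotically uniformly distributed, and that $\frac89$ is optimal for this property.
\end{minipage}
\end{center}

\section{Introduction}

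Answering a question of Garonzi and Mar\'oti \cite{GM21} (Problem 20.23 of the Kourovka Notebook), Dona showed that three large classes suffice to cover the alternating group.

\begin{theorem}[\cite{Don25}, Thm.~1.2]\label{th:dona}
If $\delta>0$ is small enough and $n$ is large enough, then $C_1C_2C_3=G$ for all conjugacy classes $C_i$ of $G=\Alt(n)$ of size at least $|G|^{1-\delta}$.
\end{theorem}

No value of $\delta$ is given in \cite{Don25}, where it is noted, following \cite{Bre78}, that $\delta$ cannot exceed $\frac12$. We find the exact range of $\delta$, and throughout that range we bound the number of factorizations from below. For subsets $S_1,S_2,S_3$ of a finite group $G$, put
\[
\rep(g):=|\{(x_1,x_2,x_3)\in S_1\times S_2\times S_3 : x_1x_2x_3=g\}|.
\]
The average of $\rep(g)$ over $G$ is $|S_1||S_2||S_3|/|G|$. A subset is \textit{normal} if it is a union of conjugacy classes.

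\begin{theorem}\label{th:main}
For every $\varepsilon>0$ there are $K$ and $n_0$ with the following property. Let $G=\Alt(n)$ with $n\geq n_0$, let $S_1,S_2\subseteq G$ be normal, and let $S_3\subseteq G$ be arbitrary. If $|S_1||S_2||S_3|\geq|G|^{2+\varepsilon}$, then
\[
\rep(g)\geq K^{-n}\,\frac{|S_1||S_2||S_3|}{|G|}\qquad\text{for all }g\in G.
\]
In particular $S_1S_2S_3=G$.
\end{theorem}

An example in \S\ref{se:tight} supplies the converse in the next statement.

\begin{corollary}\label{co:third}
The conclusion of Theorem~\ref{th:dona} holds for all large $n$ if and only if $\delta<\frac13$.
\end{corollary}

In \cite[Thm.~1.3]{Don25} the covering theorem is extended to all non-abelian finite simple groups, again with an unspecified $\delta$. For groups of Lie type we prove the following.

\begin{theorem}\label{th:lie}
Fix $\varepsilon>0$. Let $G$ be a finite simple group of Lie type, let $S_1,S_2\subseteq G$ be normal, and let $S_3\subseteq G$ be arbitrary. If $|S_i|\geq|G|^{8/9+\varepsilon}$ for all $i$, then
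\[
\rep(g)=(1+o(1))\,\frac{|S_1||S_2||S_3|}{|G|}
\]
as $|G|\to\infty$, uniformly in $g$ and the $S_i$. No smaller constant can replace $\frac89$.
\end{theorem}

Hence every $\delta<\frac19$ is admissible in \cite[Thm.~1.3]{Don25} once $|G|$ is large. Write $c(x)$ or $c(C)$ for the number of cycles of a permutation or a class, fixed points included. We deduce Theorem~\ref{th:main} from a statement about cycles.

\begin{theorem}\label{th:main2}
For every $\varepsilon>0$ there are $K$ and $n_0$ with the following property. If $n\geq n_0$ and $C_1,C_2,C_3$ are classes of $\Alt(n)$ with $c:=\sum_i c(C_i)\leq(1-\varepsilon)n$, then the equation $x_1x_2x_3=1$ has at least $K^{-n}\,n!^2\,n^{-c}$ solutions with $x_i\in C_i$.
\end{theorem}

\subsection{Relation to previous literature}

\textit{Alternating groups.} Four classes of size $|G|^{1/2+\varepsilon}$ cover $G$ by \cite{GM21}. Keller, Lifshitz, Marmor and Sheinfeld \cite{KLMS26} recently proved that $C^2\supseteq G\setminus\{1\}$ when $|C|\geq|G|^{1-\delta}$, for some small $\delta$. Older covering results in terms of numbers of cycles are in \cite{Dvi85}. When the classes have few short cycles, character bounds give asymptotic formulas for the number of factorizations \cite{LS04,LS08}. Theorem~\ref{th:main2} allows a positive proportion of fixed points, and then the analogous formulas are false.
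\smallskip

\textit{Branched covers.} A transitive solution of $x_1x_2x_3=1$ is a cover of the sphere with three branch points, so our question is close to the Hurwitz existence problem. Edmonds, Kulkarni and Stong \cite{EKS84} conjectured that in prime degree the Riemann--Hurwitz formula is the only obstruction. Song, Wen and Zhang prove this in the recent preprint \cite{SWZ26}. For $n$ prime, their theorem gives one solution with the cycle types in Theorem~\ref{th:main2}. We use it as an input, in two degrees that stay bounded as $n$ grows.
\smallskip

\textit{Groups of Lie type.} With an unspecified exponent, covering is due to \cite{MP21,LST24} and uniform distribution to Fumagalli and Mar\'oti \cite{FM25}. Our proof of Theorem~\ref{th:lie} sharpens the method of Guralnick, Larsen and Tiep \cite{GLT20}, who bound characters through their tensor powers. It also uses the notion of rank of Gurevich and Howe \cite{GH20}, who conjectured that representations of low rank occur in Weil representations; see \cite{Kri25} for symplectic groups in odd characteristic. We include a direct proof of the version that we need.

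\subsection{Remarks on tightness}\label{se:tight}

\textit{The exponent for $\Alt(n)$.} Let the elements of $C_1=C_2$ consist of one cycle of odd length and $f$ fixed points, where $\frac n3\leq f<\frac n3+2$. Let those of $C_3$ consist of $k$ transpositions, where $k$ is even and $\frac n3+2\leq k<\frac n3+4$, and of one or two cycles of odd length at least $3$. Up to factors $n^{O(1)}$, the centralizers have orders $(n/3e)^{n/3}$ and $(2n/3e)^{n/3}$. So $|C_i|>|G|^{2/3}$ for all $i$ and all large $n$.

Suppose that $x_1x_2x_3=1$ with $x_i\in C_i$. Since $x_3$ has no fixed points, each orbit of $\langle x_1,x_2\rangle$ contains the nontrivial cycle of $x_1$ or of $x_2$. Thus there are at most two orbits, and the Riemann--Hurwitz formula \eqref{eq:rh} gives $\sum c(x_i)\leq n+4$. But $\sum c(C_i)\geq n+5$. Hence $1\notin C_1C_2C_3$.
\smallskip

\textit{The factor $K^{-n}$.} Keep $C_1,C_2$, and let $C_3$ have no fixed points and at most two cycles, so that $|C_3|\geq|G|/n^2$. In a solution of $x_1x_2x_3=1$ the fixed sets of $x_1$ and $x_2$ are disjoint, which happens for a proportion at most $(2/3)^{n/3}$ of all pairs. So $\rep(1)$ is exponentially smaller than the average, although $|C_1||C_2||C_3|=|G|^{7/3+o(1)}$. Our proof uses compactness and gives no explicit $K$ or $n_0$.
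\smallskip

\textit{The exponent for Lie type.} Let $G=\SL_N(2)$ act on $V$, where $N=3u+t$, $t\to\infty$ and $t=o(u)$. Let $S$ be the set of elements whose fixed space has dimension $k=u+t$. Then $|S|\asymp2^{N^2-k^2}=|G|^{8/9-o(1)}$.

Write $V=U_0\oplus U_1\oplus U_2\oplus U_3$ with dimensions $t,u,u,u$, and put $F_i=U_0\oplus U_i$. There are $\gg2^{3ut+6u^2}$ possible triples $(F_1,F_2,F_3)$. For each of them there are $2^{3Nu}$ pairs of linear maps $x,y$ such that $x-1$, $y-1$, $x-y$ vanish on $F_1$, $F_2$, $F_3$ respectively. A proportion $\gg1$ of these pairs lies in $G\times G$, and the three kernels are exactly the $F_i$ except for a proportion $O(2^{-k})$. Each remaining pair gives the solution $(y,y^{-1}x,x^{-1})\in S^3$. Hence, for $S_1=S_2=S_3=S$,
\[
\rep(1)\gg2^{15u^2+6ut}\asymp2^{t^2}|S|^3/|G|,
\]
which proves the last assertion of Theorem~\ref{th:lie}.

We do not determine the optimal exponent for covering alone in Lie type. It lies between $\frac34$ and $\frac89$, because two elements with fixed spaces of dimension $\lfloor N/2\rfloor+1$ always have a product with a nonzero fixed vector.

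\subsection{Spirit of the proof of Thm.~\ref{th:main2}: a small example}

If $h$ is a $5$-cycle, the triple $(h,h,h^{-2})$ describes a surface of genus $2$ with three marked points. In a cover of large degree $M$ of this surface, the monodromies around the three points can be prescribed independently, subject only to parity, because the handles absorb the relation between them. Such covers are also easy to count. This solves the problem for three cycle types in $\Alt(5M)$ whose lengths are all multiples of $5$.

To reach other lengths, add a new point and splice it into one cycle of $x_1$ and one cycle of $x_2$ by a transposition, a move also used in \cite{EKS84,Don25}. Normally one would have to know that the two cycles meet. Here this costs nothing, since each monodromy can be chosen so that the desired cycle passes through the place of the splice.

The general proof follows this pattern. Covers of a few fixed triples produce almost all the required short cycles, together with some unwanted cycles (\S\ref{se:solutions}). A cover of one more triple, the hub, absorbs the unwanted cycles and supplies what is missing (\S\ref{se:re1}). Theorem~\ref{th:lie} is proved independently in \S\S\ref{se:re2}--\ref{se:exc}.

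\section{Preliminaries}

Until the end of \S\ref{se:solutions}, permutations act on the right and the indices $1,2,3$ are read modulo $3$. We write $[N]=\{1,\ldots,N\}$.

\begin{proposition}\label{pr:size}
Every class $C$ of $\Sym(n)$ satisfies $n!\,n^{-c(C)}\leq|C|\leq4^n\,n!\,n^{-c(C)}$.
\end{proposition}

\begin{proof}
An element centralizing $x$ is determined by the images of one point from each cycle of $x$. For the upper bound use $\sum_xn^{c(x)}=n(n+1)\cdots(2n-1)\leq4^nn!$.
\end{proof}

A \textit{triple} of degree $d$ consists of permutations $b_1,b_2,b_3$ of a set $\Delta$ of size $d$ with $b_1b_2b_3=1$. The cycles of $b_i$ are its cycles \textit{of index $i$}. A triple is \textit{connected} if it generates a transitive group. It then has a \textit{genus}, the integer $\gamma\geq0$ given by
\begin{equation}\label{eq:rh}
c(b_1)+c(b_2)+c(b_3)=d+2-2\gamma.
\end{equation}
We need the following case of \cite[Thm.~1.1]{SWZ26}.

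\begin{proposition}\label{pr:prime}
Let $d$ be prime. Any three cycle types of even permutations of degree $d$, with at most $d-2$ cycles in total, are the cycle types of a connected triple. Its genus is at least $2$.
\end{proposition}

An \textit{$N$-lift} of a triple $b$ is a triple $\tilde b$ on $\Delta\times[N]$ of the form $(a,s)\tilde b_i=(ab_i,sv_{i,a})$. The $v_{i,a}\in\Sym(N)$ are its \textit{voltages}. There are $N!^{2d}$ lifts. If $a$ lies on an $\ell$-cycle of $b_i$, the \textit{monodromy} of that cycle at $a$ is the permutation induced by $\tilde b_i^{\ell}$ on the fibre $\{a\}\times[N]$. Its $k$-cycles correspond to $k\ell$-cycles of $\tilde b_i$.

\begin{lemma}\label{le:lift}
Fix a connected triple of degree $d$ and genus $\gamma$ with $c$ cycles, and fix $o\in\Delta$. One can attach to each $N$-lift permutations $\sigma_1,\ldots,\sigma_c$, where $\sigma_j$ is conjugate to the monodromy of the $j$-th cycle and equals its monodromy at $o$ if the cycle contains $o$, so that the following hold.
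\begin{enumerate}[(a)]
\item In a uniformly random lift, any $c-1$ of the $\sigma_j$ are independent and uniform.
\item If $\gamma\geq2$ and $N$ is large, each tuple $(\sigma_j)$ with even product comes from $\gg N!^{2d-c}$ lifts. These lifts can be chosen so that the signs of their voltages depend only on the signs of the $\sigma_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fundamental group $F=\langle t_1,t_2,t_3\mid t_1t_2t_3\rangle$ of the thrice-punctured sphere acts on $\Delta$. The stabilizer of $o$ is the fundamental group of a surface of genus $\gamma$ with $c$ punctures:
\[
F_o=\langle\alpha_1,\beta_1,\ldots,\alpha_\gamma,\beta_\gamma,\tau_1,\ldots,\tau_c\mid[\alpha_1,\beta_1]\cdots[\alpha_\gamma,\beta_\gamma]\tau_1\cdots\tau_c\rangle.
\]
If the $j$-th cycle has index $i$ and length $\ell$, then $\tau_j$ is conjugate in $F$ to $t_i^\ell$. For the three cycles through $o$ we may take $\tau_j=t_i^\ell$, since these are simple loops around distinct punctures that meet only at the base point.

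Choose $f_a\in F$ with $of_a=a$ and $f_o=1$. A lift amounts to a homomorphism $\varphi:F_o\to\Sym(N)$ together with arbitrary $g_a\in\Sym(N)$ for $a\neq o$. Its voltages are $v_{i,a}=g_a^{-1}\varphi(f_at_if_{ab_i}^{-1})g_{ab_i}$, where $g_o=1$. Put $\sigma_j=\varphi(\tau_j)$. Omitting any one $\tau_j$ leaves a free basis of $F_o$, which proves (a).

For (b), take all $g_a,\varphi(\alpha_j),\varphi(\beta_j)$ in $\Alt(N)$. By Frobenius' formula, each $\sigma\in\Alt(N)$ is a product of $\gamma$ commutators in
\[
(N!/2)^{2\gamma-1}\sum_{\chi}\chi(\sigma)\chi(1)^{1-2\gamma}
\]
ways, where $\chi$ runs over the irreducible characters of $\Alt(N)$. The sum is $1+o(1)$, because $\sum_{\chi\neq1}\chi(1)^{-2}\to0$ \cite[Cor.~2.7]{LS04}. We obtain $\gg N!^{d+2\gamma-2}=N!^{2d-c}$ lifts.
\end{proof}

\begin{lemma}\label{le:pack}
Let $m,E,k$ be positive integers and $R=m^2+E$. Consider items with integer weights in $[1,E]$, at least $kR$ of weight $m$ and at least $kR$ of weight $m+1$. If their total weight is $\ell_1+\cdots+\ell_k$, with integers $\ell_j\geq2R(2m+1)$, then they can be partitioned into sets of weights $\ell_1,\ldots,\ell_k$.
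\end{lemma}

\begin{proof}
The case $k=1$ is trivial. If $k\geq2$, reserve $kR$ items of each of the weights $m,m+1$. The other items weigh at least $\ell_1$. Put them into the first set one by one, until the weight still needed lies in $[m^2,R)$. That amount is a sum of fewer than $R$ terms $m$ or $m+1$, which we take from the reserve. Now apply induction.
\end{proof}

\section{Proof that Thm.~\ref{th:main2} implies Thm.~\ref{th:main}}

We may assume $\varepsilon\leq1$ and, replacing $S_3$ by $S_3g^{-1}$, that $g=1$. Since $G$ has $e^{O(\sqrt n)}$ classes, there are classes $C_i$ with $|C_i\cap S_i|\geq e^{-O(\sqrt n)}|S_i|$. Note that $C_1\subseteq S_1$ and $C_2\subseteq S_2$. Let $c=\sum c(C_i)$. Proposition~\ref{pr:size} gives
\[
n^c\leq\frac{64^n\,n!^3}{|C_1||C_2||C_3|}\leq e^{O(n)}n^{(1-\varepsilon)n},
\]
so $c\leq(1-\varepsilon/2)n$ for $n$ large. By Theorem~\ref{th:main2} and the first inequality above, there are at least $e^{-O_\varepsilon(n)}|C_1||C_2||C_3|/|G|$ solutions of $x_1x_2x_3=1$ with $x_i\in C_i$. Every $x_3\in C_3$ occurs equally often. Keeping the solutions with $x_3\in S_3$ proves the theorem. \qed

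\section{Notation}\label{se:notation}

Fix $0<\varepsilon<1$ and a sequence of classes $(C_1,C_2,C_3)$ as in Theorem~\ref{th:main2}, with $n\to\infty$. It suffices to find $e^{-O(n)}n!^2n^{-c}$ solutions along some subsequence, with constants that may depend on the sequence. Indeed, counterexamples for $K=n_0=1,2,\ldots$ would form a sequence with no such subsequence.

\subsection{Classes}

Pass to a subsequence along which the proportion of points in $\ell$-cycles of $C_i$ tends to a limit $p_{i,\ell}$, for all $i$ and $\ell$. Then $\sum_{i,\ell}p_{i,\ell}/\ell\leq1-\varepsilon$. Put $p_{i,\infty}=1-\sum_\ell p_{i,\ell}$. Call a cycle \textit{long} if its length exceeds $L_n$ and \textit{short} otherwise, where $L_n\to\infty$ so slowly that the long cycles of $C_i$ cover $(p_{i,\infty}+o(1))n$ points.

The index $i$ is \textit{loose} if $p_{i,\infty}>0$, and then we put $q_i=\infty$. Otherwise it is \textit{tight}, and we choose an integer $q_i$ with $p_{i,q_i}>0$ and $1/q_i\leq\sum_\ell p_{i,\ell}/\ell$. Thus
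\begin{equation}\label{eq:hyp}
1/q_1+1/q_2+1/q_3\leq1-\varepsilon.
\end{equation}
Let $Q\geq1$ be the product of the finite $q_i$. If exactly one index is loose, rotate the indices so that it is $3$.

\subsection{The hub}

Fix a prime $m\geq5/\varepsilon$ with $m\equiv1\pmod{2Q}$. The \textit{hub} is a connected triple $h$ of degree $m$ of the following shape. For loose $i$, $h_i$ is an $m$-cycle. For tight $i$, $h_i$ has one fixed point and its other cycles have length $q_i$. By \eqref{eq:hyp} and Proposition~\ref{pr:prime}, such a triple exists and has genus at least $2$.

The \textit{main cycle} of $h_i$ is its $m$-cycle or its fixed point, and $m_i\in\{m,1\}$ is its length. We choose a point $o$ of the hub. If at least two indices are loose, $o$ lies on all three main cycles. Otherwise $o$ is the fixed point of $h_1$.

\subsection{Ports}

A \textit{marking} of a set is a choice of subsets $A_1,A_2,A_3$, not necessarily disjoint. We require $A_2=A_3=\emptyset$ if exactly one index is loose, and all $A_i=\emptyset$ if none is. The points of $A_i\cup A_{i+1}$ are the \textit{ports of index $i$}. By our choices, if there is a port of index $i$ then the main cycle of $h_i$ contains $o$.

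In a triple on a marked set, a cycle of index $i$ is \textit{open} if it contains a port of index $i$, and \textit{closed} otherwise. These ports cut the open cycles into \textit{arcs}, each of which starts at a port and ends just before the next one. The length of an arc is its number of points. Lifts are marked by taking preimages, so each arc lifts to $N$ arcs of the same length.

\section{Reduction~\ref{re:1}: open cycles can be absorbed}\label{se:re1}

\begin{reduction}\label{re:1}
Find integers $M\gg n$ and $k$, a marked set $\Omega$ of size $n-mM$ with $\sum|A_i|\leq M/(2Q)$, and at least $e^{-O(n)}|\Omega|!^2n^{-k}$ triples $y$ on $\Omega$, each having $k$ closed cycles and the following properties.
\begin{enumerate}[(a)]
\item The lengths of the closed cycles of $y_i$ form a submultiset of the cycle lengths of $C_i$. The remaining cycles of $C_i$ are called \textit{missing}.
\item If $i$ is tight, all arcs of $y_i$ have length $1$, and the missing cycles of length different from $q_i$ cover at most $M/2$ points.
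\item If $i$ is loose, all arcs of $y_i$ have length $O(1)$, there are $\gg n$ arcs of length $1$, and the missing cycles are exactly the long ones.
\end{enumerate}
\end{reduction}

\begin{lemma}\label{le:absorb}
A solution for Reduction~\ref{re:1} yields $e^{-O(n)}n!^2n^{-c}$ solutions of $x_1x_2x_3=1$ with $x_i\in C_i$.
\end{lemma}

\begin{proof}
We work on the disjoint union of $\Omega$ and $[m]\times[M]$, and extend all permutations by the identity. Let $\Phi=\{o\}\times[M]$. Fix involutions $\pi_i$ that exchange $A_i$ with pairwise disjoint subsets of $\Phi$ and fix all other points. Given $y$ and an $M$-lift $\tilde h$ of the hub, put
\[
x_i=\pi_i\,\tilde h_i\,y_i\,\pi_{i+1}.
\]
Then $x_1x_2x_3=1$, and different pairs $(y,\tilde h)$ give different triples. We fix $y$ and count the lifts for which $x_i\in C_i$.
\smallskip

\textit{The cycles of $x_i$.} We have $\pi_ix_i\pi_i=\tilde h_iu_i$, where $u_i=y_i\pi_{i+1}\pi_i$ does not depend on the lift. The closed cycles of $y_i$ are cycles of $u_i$. Starting from $s\in\Phi$, the permutation $u_i$ either stays in $\Phi$, or runs through one arc of $y_i$ and returns to $\Phi$. Each arc is traversed for exactly one $s$. Let $r_i\in\Sym(\Phi)$ be the first return map. Give $s$ the \textit{weight} $m_i+e$, where $e\geq0$ is the length of its arc.

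Let $\rho_i$ be the monodromy of the main cycle of $h_i$ at $o$. From the point $s\rho_i^{-1}\in\Phi$, the permutation $\tilde h_iu_i$ runs through $m_i$ points above the main cycle, then through the arc of $s$, and arrives at $sr_i$. Call these $m_i+e$ points the \textit{segment} of $s$. It is followed by the segment of $sw_i$, where
\[
w_i=r_i\rho_i.
\]
So each cycle of $w_i$ gives a cycle of $x_i$ whose length is its total weight. If the main cycle avoids $o$, there are no ports of index $i$ and all weights are $1$; the same conclusion then holds with $w_i=\rho_i$ any conjugate of its monodromy. We give all other cycles of the hub trivial monodromy.
\smallskip

\textit{The choice of $w_i$.} Let $i$ be loose. The weights are bounded, and each of $m,m+1$ occurs $\gg n$ times. Their sum is the total length of the missing cycles. There are $o(n)$ such cycles, each longer than $L_n$. By Lemma~\ref{le:pack}, some $w_i$ produces exactly the missing cycles.

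Let $i$ be tight. The missing cycles cover at least $mM$ points. By (b), they include the $(m-1)M/q_i$ cycles of length $q_i$ that lie above the other cycles of $h_i$, and at least $M/(2Q)$ further cycles of that length. All weights are $1$ or $2$, and at most $M/(2Q)$ equal $2$. Assign the points of weight $2$ to distinct cycles of length $q_i\geq2$, and fill all remaining places with points of weight $1$. This again gives a suitable $w_i$.

In both cases let $\mathcal W_i$ be the set of conjugates of $w_i$ under the weight-preserving permutations of $\Phi$. These permutations form a subgroup of index $e^{O(n)}$, so Proposition~\ref{pr:size} gives
\begin{equation}\label{eq:w}
|\mathcal W_i|\geq e^{-O(n)}M!\,n^{-c(w_i)}.
\end{equation}

\textit{Parity.} Choose any $w_i\in\mathcal W_i$ and put $\rho_i=r_i^{-1}w_i$. Consider a single permutation $\tilde h_i$ above $h_i$ with the prescribed monodromies. It has the sign of $\rho_i$, since $h_i$ is even. Also $\tilde h_iu_i$ has the cycle type of $C_i$, so it is even. Hence $\prod\sgn(\rho_i)=\prod\sgn(u_i)=1$. Lemma~\ref{le:lift}(b) now applies to every choice of $(w_1,w_2,w_3)$, and we use only the lifts that it provides. The signs of their voltages do not depend on that choice.
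\smallskip

\textit{Split classes.} Suppose that $C_i$ is not a full class of $\Sym(n)$. Then its cycle lengths are distinct, so $i$ is loose. In each of the $m$ fibres, rename as $s$ the point in the segment of $s$. This renaming is composed of voltages and their inverses, so its sign is the same for all our lifts. After it, $\tilde h_iu_i$ depends only on $w_i$. Thus the $\Alt(n)$-class of $x_i$ depends only on $w_i$.

Conjugating $w_i$ by a transposition of two points of weight $m$ conjugates the renamed permutation by a product of $m$ transpositions. As $m$ is odd, this changes its class. So exactly half of $\mathcal W_i$ gives $x_i\in C_i$, and we keep that half.
\smallskip

\textit{Counting.} There are $c-k$ missing cycles in all. Each trivial monodromy accounts for $M$ of them, and $1\geq M!\,n^{-M}$. By \eqref{eq:w} and Lemma~\ref{le:lift}(b), each $y$ therefore has at least $e^{-O(n)}M!^{2m}n^{-(c-k)}$ suitable lifts. Since $|\Omega|!\,M!^m\geq(m+1)^{-n}n!$, the lemma follows.
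\end{proof}

\section{Solutions in the reduced case}\label{se:solutions}

We take for $y$ a disjoint union of lifts of a few fixed marked triples. Choose $0<\theta\leq\varepsilon/2$ with $2\theta\leq p_{i,q_i}$ for all $i$. We set aside a share $\theta$ for the hub by putting
\[
p'_{i,q_i}=\frac{p_{i,q_i}-\theta}{1-\theta},\qquad p'_{i,\ell}=\frac{p_{i,\ell}}{1-\theta}\quad(1\leq\ell\leq\infty,\ \ell\neq q_i).
\]
Then $\sum_{i,\ell}p'_{i,\ell}/\ell\leq1-\varepsilon/2$. Choose $\eta>0$ small in terms of $\varepsilon,\theta,m,Q$. Next choose $L$ with $\sum_{L<\ell<\infty}p'_{i,\ell}<\eta$ for all $i$. Finally choose a prime $d$ that is large in terms of all these numbers.
\smallskip

\textit{The bulk.} This is a connected triple $b$ of degree $d$. For each $\ell\leq L$, the permutation $b_i$ has
\[
2\left\lfloor(1-\eta)\,d\,p'_{i,\ell}/(2\ell)\right\rfloor
\]
\textit{ordinary} cycles of length $\ell$. If $i$ is loose, the remaining points form one \textit{extra} cycle, whose length is odd. If $i$ is tight, they are \textit{spare} fixed points, and there are at most $3\eta d$ of them. These cycle types are even and have at most $(1-\varepsilon/2+9\eta)d+3\leq d-2$ cycles. So $b$ exists by Proposition~\ref{pr:prime}, and has genus at least $2$.

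For each loose $i$, pick a point $a$ on the extra cycle. If there is another loose index $j$, put $a$ in the one set among $A_1,A_2,A_3$ that makes it a port of indices $i$ and $j$. If only $3$ is loose, let $A_1$ be the whole cycle of $b_1$ through $a$. In this marking the extra cycles are open, all arcs of tight index have length $1$, and $\sum|A_i|\leq L+3$. As $d$ is large,
\begin{equation}\label{eq:mass}
\text{the closed ordinary cycles of $b_i$ cover at least $(1-p'_{i,\infty}-4\eta)d$ points.}
\end{equation}

\textit{Auxiliary triples.} If some index is loose, we also need a triple $b^{(0)}$, and a triple $b^{(i)}$ for each loose $i$. If at least two indices are loose, they all have degree $1$. The point of $b^{(0)}$ lies in $A_1$, $A_2$ and $A_3$, and the point of $b^{(i)}$ lies only in $A_{i+2}$.

Suppose that only $3$ is loose. Let $b^{(0)}=(1,z,z^{-1})$, where $z$ is a $q_2$-cycle on $q_2$ points, all of which lie in $A_1$. For $b^{(3)}$ take
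\[
b^{(3)}_1=(1\ 2\ \cdots\ q_1),\qquad b^{(3)}_2=(2\ 1\ {*}\cdots{*})\prod_{j=3}^{q_1}(j\ {*}\cdots{*}).
\]
The stars are distinct new points that bring each cycle of $b^{(3)}_2$ to length $q_2$, and $A_1$ is the set of stars. The product $b^{(3)}_1b^{(3)}_2$ fixes $1$ and sends each of $2,\ldots,q_1-1$ to a star. It sends $q_1$ to a star if $q_2\geq3$. If $q_2=2$ it sends $q_1$ to $2$, and then $q_1\geq3$ by \eqref{eq:hyp}. So $(1)$ is the only closed cycle of index $3$.

In all cases the auxiliary triples are connected and have open cycles. Their degrees $e_0,e_i$ are at most $Q$, and $e_0$ is prime to $m$. For tight $j$, their closed cycles of index $j$ have length $q_j$ and their arcs of index $j$ have length $1$. In $b^{(0)}$, every point is a port of every loose index. In $b^{(i)}$, the only closed cycle of loose index is a fixed point of index $i$.

\begin{proposition}\label{pr:solution}
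Reduction~\ref{re:1} has a solution for all large $n$ in our subsequence.
\end{proposition}

\begin{proof}
Choose a multiple $N$ of $2Q$ with $dN\equiv n\pmod m$ and $dN=(1-\theta)n+O(1)$. Take $N$-lifts of the bulk with trivial monodromy on the closed ordinary cycles. On each closed spare fixed point of index $i$, let the monodromy be a product of $N/q_i$ disjoint $q_i$-cycles. All these monodromies are even.

Because of the factor $1-\eta$, the cycles above the closed ordinary cycles of $b_i$ are available in $C_i$. Remove them from the cycle type of $C_i$. If $i$ is loose, then by \eqref{eq:mass} the short cycles left over cover $N_i\leq5\eta n$ points. If $i$ is tight, the cycles left over cover at most $(\theta+4\eta+o(1))n$ points, and those of length $q_i$ cover at least $(\theta-o(1))n$. So those of other lengths cover at most $5\eta n$ points.

For each loose $i$, take $N_i$-lifts of $b^{(i)}$ whose monodromy on the closed fixed point of index $i$ has exactly the leftover short cycles of $C_i$. If some index is loose, also take $N_0$-lifts of $b^{(0)}$, where $N_0=N+O(1)$ is chosen so that $m$ divides $e_0N_0+\sum e_iN_i$. All other closed cycles of the auxiliary triples get trivial monodromy. We impose nothing on open cycles.

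Let $y$ be the disjoint union of these lifts and $\Omega$ its underlying set. Then $M=(n-|\Omega|)/m$ is an integer, and
\[
M=(\theta-O_Q(\eta))\,n/m,\qquad\sum|A_i|=O_Q(\eta)\,n.
\]
As $\eta$ is small, we have $M\gg n$, $\sum|A_i|\leq M/(2Q)$ and $5\eta n\leq M/2$.

For loose $i$, properties (a) and (c) hold by construction, with $b^{(0)}$ providing the arcs of length $1$. For tight $i$, the closed cycles of $y_i$ not yet accounted for all have length $q_i$. They are available in $C_i$, because the closed cycles together cover at most $|\Omega|\leq n-5\eta n$ points. So (a) and (b) hold.

It remains to count. To each of our fixed triples apply Lemma~\ref{le:lift}(a) if it has an open cycle. Otherwise it is the bulk, and Lemma~\ref{le:lift}(b) applies. By Proposition~\ref{pr:size}, the prescribed cycle types occur in a proportion $\gg n^{-k}$ of all choices of lifts, where $k$ is the number of closed cycles of $y$. As $\Omega$ is a union of boundedly many fibres, there are at least $e^{-O(n)}|\Omega|!^2$ choices in all.
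\end{proof}

\begin{proof}[Proof of Thm.~\ref{th:main2}]
Combine Proposition~\ref{pr:solution}, Lemma~\ref{le:absorb} and the first paragraph of \S\ref{se:notation}.
\end{proof}

\section{Reduction~\ref{re:2}: small characters in Lie type}\label{se:re2}

We turn to Theorem~\ref{th:lie}, and start with fresh notation. Assume that $\varepsilon<\frac19$ and that $|G|$ is large. Taking preimages of the $S_i$, we replace $G$ by one of $\SL_N(q)$, $\SU_N(q)$, $\Syp_N(q)$ ($N\geq4$), $\Omega_N(q)$ (of any type, $N\geq7$, with $q$ odd if $N$ is odd), or by a simply connected exceptional group. Let $D$ be the dimension of the algebraic group, so that $|G|\leq q^D$. For Suzuki and Ree groups the field has $q^2$ elements.

Let $\chi(S)$ be the average of an irreducible character $\chi$ over a set $S$. Since $S_1$ and $S_2$ are normal, Frobenius' formula gives
\[
\rep(g)=\frac{|S_1||S_2||S_3|}{|G|}\sum_\chi\frac{\chi(S_1)\chi(S_2)\chi(S_3g^{-1})}{\chi(1)}.
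\]
By H\"older's inequality it suffices to show that $\sum_{\chi\neq1}|\chi(S)|^3/\chi(1)=o(1)$, uniformly over all subsets $S$ of density
\begin{equation}\label{eq:alpha}
\alpha:=|S|/|G|\geq q^{-(1/9-\varepsilon)D}.
\end{equation}
Call $\chi\neq1$ \textit{small} if $\chi(1)<q^{(1/6-\varepsilon)D}$. Bessel's inequality gives $\sum_\chi|\chi(S)|^2\leq\alpha^{-1}$. So the nontrivial characters that are not small contribute at most $\alpha^{-3/2}q^{-(1/6-\varepsilon)D}\leq q^{-\varepsilon D/2}$. We are left with the following.

\begin{reduction}\label{re:2}
Show that $\sum_{\chi\text{ small}}|\chi(S)|^3/\chi(1)=o(1)$ whenever \eqref{eq:alpha} holds.
\end{reduction}

\section{Classical groups}

Let $V$ be the natural module of $G$. We use the following data, where $r\geq1$.
\[
\begin{array}{c|c|c|c|c|c}
G&D&H&\dim H&\kappa&\iota\\\hline
\SL_N,\ \SU_N&N^2-1&\GL_r,\ \GU_r&r^2&1&1\\
\Syp_N&N(N+1)/2&\mathrm O_r&r(r-1)/2&1/2&0\\
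\Omega_N&N(N-1)/2&\Syp_r&r(r+1)/2&1/2&0
\end{array}
\]
Put $\mu_r=\kappa rN-\dim H$. This is concave in $r$, and it is at least $D/6$ at $r=N/4$ and at $r=N/2$. Hence
\begin{equation}\label{eq:quarter}
r\leq N/2\ \text{ and }\ \mu_r<D/6\quad\Longrightarrow\quad r<N/4.
\end{equation}

\subsection{Weil representations}

Let $W$ be the natural module of $H$. Put $\mathcal M=V\otimes W$, except that $\mathcal M=(V\otimes W)\oplus(V\otimes W)^*$ for $G=\SL_N$. For each $r$ we describe at most two representations $\omega$ of $G$, the \textit{Weil representations of level $r$}, with the following property.
\begin{enumerate}
\item[(W)] $\End(\omega)$ has a basis indexed by $\mathcal M$, which $G$ permutes in the natural way. For each $h\in H$, some automorphism of $\End(\omega)$ fixes $\omega(G)$ pointwise and, up to scalars, permutes the basis as $h$ does.
\end{enumerate}

For $\SL_N$ and $\SU_N$, restrict to $G\times H$ the Weil character of $\GL(V\otimes W)$ or $\GU(V\otimes W)$ \cite[\S1]{GLT20}. It is $\tau(x)=q^{\dim\ker(x-1)}$ or $\tau(x)=(-1)^{Nr}(-q)^{\dim\ker(x-1)}$ respectively. Then $|\tau|^2$ is the permutation character of $\mathcal M$, which gives (W).

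In the other cases, upper signs refer to $\Syp_N$ and lower signs to $\Omega_N$. Call two bilinear forms \textit{equivalent} if their difference is alternating (for $\Syp_N$) or symmetric (for $\Omega_N$). The classes are then quadratic forms or alternating forms respectively. The \textit{polar form} of $B$ is $B\pm B^{\mathsf T}$, and by the \textit{rank} of $B$ we mean the rank of its polar form.

Let $b$ be a form of rank $r$ on $W$, so that $H$ is the stabilizer of its class. Let $(\,,)$ be the bilinear form of $V$, put $\beta=(\,,)\otimes b$, and fix a nontrivial additive character $\psi$ of $\mathbb F_q$. Consider the complex algebra with basis $\rho(u)$, $u\in\mathcal M$, and relations
\[
\rho(u+u')=\psi(\beta(u,u'))\,\rho(u)\rho(u').
\]
Since $\beta-\beta^{\mathsf T}$ is nondegenerate, this is a full matrix algebra $\End(\omega)$. The group $G$ acts on it by $\rho(u)\mapsto\rho(gu)$.

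Replace $b$ by an equivalent form $b+a$. In a basis $(w_j)$ of $W$, the form $\beta$ changes by the polarization of the $G$-invariant quadratic form
\[
\sum_jv_j\otimes w_j\longmapsto\sum_{j<l}a(w_j,w_l)(v_j,v_l)+\sum_ja(w_j,w_j)Q_V(v_j),
\]
where the last sum occurs only for $\Omega_N$, with $Q_V$ the quadratic form of $V$. So the two algebras are $G$-isomorphic by a rescaling of the basis.

The action of $G$ comes from a linear representation $\omega$. For $\Syp_N$, the Schur multiplier is trivial. For $\Omega_N$ we may take $b(x,x')=\sum_{j\leq r/2}x_jx'_{j+r/2}$; then $\omega$ is the permutation representation on $V^{r/2}$, where $\rho(u)$ acts as a translation composed with multiplication by a character. Finally, the rescaling gives for each $h\in H$ an automorphism commuting with the action of $G$. It multiplies $\omega$ by a linear character of $G$, which is trivial. This proves (W).

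\begin{proposition}\label{pr:level}
Every small character $\chi$ occurs in a Weil representation of some level $r$ with $1\leq r<N/4$, $\mu_r<D/6$ and $\chi(1)\gg q^{\mu_r}/N$.
\end{proposition}

\begin{proof}
Since $q^{\varepsilon D}/N\to\infty$, the last condition implies $\mu_r<D/6$.

Let $G$ be $\SL_N$ or $\SU_N$. We have $\chi(1)\gg q^{N-1}$ by \cite{LS74}, so $N\geq6$. Choose an irreducible character $\tilde\chi$ of $\GL_N$ or $\GU_N$ above $\chi$; then $\chi(1)\geq\tilde\chi(1)/N$. Let $r$ be the least level at which a twist of $\tilde\chi$ by a linear character occurs. The degree theorem of \cite[\S1]{GLT20} states that $\tilde\chi(1)\geq\frac12q^{r(N-r)}$, and that $\tilde\chi(1)>q^{N^2/4-2}$ if $r\geq N/2$. The latter is impossible for small $\chi$, and \eqref{eq:quarter} finishes this case. From now on $G$ is $\Syp_N$ or $\Omega_N$, and $\chi$ also denotes a module.
\smallskip

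\textit{Step 1: rank and degree.} Let $X$ be a maximal totally singular subspace, of dimension $\nu\geq N/2-1$. Let $U$ be the unipotent radical of its stabilizer and $P=U\rtimes\SL(X)$. The group $Z=\{z\in G:(z-1)V\subseteq X\}$ is identified, through the form $(v,(z-1)v')$, with the symmetric (for $\Syp_N$) or alternating (for $\Omega_N$) tensors in $X\otimes X$. Its characters are $z\mapsto\psi(\langle z,B\rangle)$, where $B$ runs over the classes of forms on $X$. The restriction to $Z^0=\{t\pm t^{\mathsf T}:t\in X\otimes X\}$ records exactly the polar form of $B$.

Let $B$ be a form of maximal rank $r$ occurring in $\chi|_Z$. Then $r\geq1$, since $G$ is quasisimple. The stabilizer of $X$ induces a subgroup of index at most $2$ in $\GL(X)$, so the orbit of $B$ has size $\gg q^{r\nu-\dim H}$. (A quadratic form in even characteristic that does not vanish on the radical of its polar form has an orbit of size $\asymp q^{(r+1)\nu-r(r+1)/2}$, which also satisfies this bound.) The commutator form induced by $B$ on $U/Z=X\otimes(X^\perp/X)$ has rank $r(N-2\nu)$, so the $B$-eigenspace has dimension at least $q^{r(N-2\nu)/2}$. Hence $\chi(1)\gg q^{\mu_r}$.

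By \eqref{eq:quarter} we get $r<N/4$. As $r$ is even for $\Omega_N$, it follows that $\nu\geq3$ and $\nu-r-1\geq\max\{1,N/4-2\}$. Let $W\subseteq X$ be a subspace of dimension $r$ on which $b=B|_W$ has rank $r$, and let $\omega$ be the corresponding Weil representation. We show that $\chi$ occurs in $\omega$.
\smallskip

\textit{Step 2: the action of $Z$ on $\omega$.} Let $\omega_0$ be the fixed space of $\rho(X\otimes W)$. The eigenspaces of this group are the spaces $\omega_T=\rho(u)\omega_0$, where $T\in\Hom(X,W)=(V/X^\perp)\otimes W$ is the image of $u$. The group $P$ permutes them in the natural way.

The group $Z$ commutes with $\rho(X^\perp\otimes W)$, which is irreducible on $\omega_0$. So $Z$ acts on $\omega_0$ by an $\SL(X)$-invariant character, which is trivial as $\nu\geq3$. For $\xi\in\omega_0$ we get
\[
\omega(z)\rho(u)\xi=\rho(zu)\xi=\psi(\beta(u,(z-1)u))\,\rho(u)\xi.
\]
Thus $Z$ acts on $\omega_T$ through the pullback $T^*b$, which has rank at most $r$.
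\smallskip

\textit{Step 3: automatic equivariance.} Let $X_1\subseteq X$ have dimension $r$. Its pointwise stabilizer is $K=R\rtimes G_2$. Here $R\leq P$ is the unipotent radical of the stabilizer of $X_1$, and $G_2$ is the quasisimple symplectic or orthogonal group of $X_1^\perp/X_1$. Note that $U\leq K$. The group $Z_1=Z\cap(X_1\otimes X_1)$ is central in $K$. Let $\lambda$ be a character of $Z_1$ given by a form of rank $r$, and let $\omega^\lambda,\chi^\lambda$ be its eigenspaces. We claim that
\begin{equation}\label{eq:rigid}
\Hom_R(\omega^\lambda,\chi^\lambda)=\Hom_K(\omega^\lambda,\chi^\lambda).
\end{equation}
A polar form of rank at most $r$ that is nondegenerate on $X_1$ is determined by its restriction to $X_1\times X$. So a character of $Z^0$ occurring in $\omega^\lambda\oplus\chi^\lambda$ is determined by its restriction to $Z^0\cap R$, and every $R$-map commutes with $Z^0$. The kernel of the action of $K$ on the left side of \eqref{eq:rigid} therefore contains $R$ and $Z^0$. Since $\nu-r\geq2$, the image of $Z^0$ in $G_2$ is not central. So the kernel is $K$, as claimed.
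\smallskip

\textit{Step 4: a $P$-map.} Take first $X_1=W$, with $\lambda$ given by $b$. Both eigenspaces are nonzero. The commutator form on $R/Z_1=X_1\otimes(X_1^\perp/X_1)$ is nondegenerate, so $R$ has a unique irreducible representation above $\lambda$. Hence the space \eqref{eq:rigid} is nonzero, and there is a nonzero $U$-map $f_T:\omega_T\to\chi$ for some surjective $T$.

Now let $X_1$ be any complement to $\ker T$. The group $RU/U\cong\Hom(X/X_1,X_1)$ permutes regularly the spaces $\omega_{T'}$ with $T'|_{X_1}=T|_{X_1}$. So $f_T$ extends to an $R$-map on their sum, and then by zero to the eigenspace $\omega^\lambda$ containing them. By \eqref{eq:rigid}, $f_T$ commutes with the copy of $\SL(\ker T)$ that fixes $X_1$ pointwise. As $X_1$ varies, these copies and $U$ generate the stabilizer of $T$ in $P$. Thus $f_T$ extends to a $P$-map $f:\omega\to\chi$ that vanishes on $\omega_{T'}$ for all non-surjective $T'$.
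\smallskip

\textit{Step 5: averaging.} Use invariant inner products and the Hilbert--Schmidt norm. As $P$ is transitive on surjections, $f$ has the same norm on all $\omega_T$ with $T$ surjective. Suppose that $s\in G$ fixes pointwise a subspace $X'$ of codimension $2$ in $X$. The sum of the $\omega_T$ with $T|_{X'}$ surjective is the sum of the spaces $\omega^\lambda$ of Step 3 with $X_1\subseteq X'$. It is therefore $s$-invariant, and on it $f$ commutes with $s$ by \eqref{eq:rigid}. The other surjections form a proportion $O(q^{r+1-\nu})$. Hence
\[
\|s\cdot f-f\|\ll q^{-(\nu-r-1)/2}\|f\|.
\]
Among the rank one subgroups attached to the simple roots, all but one lie in $P$, and the last fixes such a subspace $X'$ pointwise. By the Bruhat decomposition, every $g\in G$ is a product of $O(N^2)$ elements of $P$ and of this last subgroup. So $\|g\cdot f-f\|=o(\|f\|)$ uniformly in $g$. The average of $g\cdot f$ over $G$ is then a nonzero $G$-map from $\omega$ to $\chi$.
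\end{proof}

\subsection{Moments}

Below, $C$ denotes absolute constants. The number of $h\in H$ with $\operatorname{rank}(h-1)=s$ is
\begin{equation}\label{eq:wall}
\ll q^{2sr-s^2}\ \ (\GL_r,\GU_r),\qquad\ll q^{sr-s(s+1)/2}\ \ (\mathrm O_r),\qquad\ll q^{sr-s(s-1)/2}\ \ (\Syp_r).
\end{equation}
For $\GL_r$ this is a count of matrices of rank $s$. In the other cases $h$ is determined by the image of $h-1$ and by its Wall form on that image \cite[Ch.~11]{Tay92}, for which there are at most $q^{s^2}$, $q^{s(s-1)/2}$, $q^{s(s+1)/2}$ choices respectively.

\begin{proposition}\label{pr:moment}
Let $\omega$ be a Weil representation of level $r$, and let $\Psi=\sum|\chi|^2$, summed over its distinct irreducible constituents. For $m\geq2$ and $d=rm$,
\[
\frac1{|G|}\sum_{g\in G}\Psi(g)^m\leq N\,C^d\,q^{\kappa d(d-r)+\iota}.
\]
\end{proposition}

\begin{proof}
The function $\Psi$ is the character of $G$ acting by conjugation on the span of $\omega(G)$. By (W), the left side is at most the number of orbits of $G\times H^m$ on $\mathcal M^m$. Let $I$ be the full isometry group of $V$, or $\GL(V)$ in the linear case. The scalars of $I$ act as elements of $H^m$, so replacing $G$ by $I$ costs a factor at most $N$. We must therefore bound the average over $h\in H^m$ of the number $F(h)$ of $I$-orbits fixed by $h$.

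Let $Y=(W^*)^m$, a space of dimension $d$ over $\mathbb F=\mathbb F_q$ or $\mathbb F_{q^2}$. Let $k$ be the largest dimension of an eigenspace of $h$ on $Y$ over the algebraic closure. We claim that
\begin{equation}\label{eq:fix}
F(h)\leq4^d\cdot\begin{cases}q^{kd}&(\SL_N,\SU_N),\\q^{(k+1)d/2-k}&(\Syp_N),\\q^{(k+1)d/2}&(\Omega_N).\end{cases}
\end{equation}
Leave $\SL_N$ aside for now. By Witt's theorem, an $I$-orbit on $\mathcal M^m=\Hom(Y,V)$ is determined by a quotient of $Y$ together with a hermitian, alternating or quadratic form on it. We count the $h$-invariant pairs. Write $Y=\bigoplus_{l=1}^k\mathbb F[h]y_l$, with invariant factors $p_l$ of degrees $d_1\geq\cdots\geq d_k$. Let $Y_l$ be the image of the first $l$ summands in the quotient. Given $Y_{l-1}$ with its form, we obtain $Y_l$ with its form through four choices.
\begin{itemize}
\item The annihilator $p\mid p_l$ of $y_l$ modulo $Y_{l-1}$, of degree $t$ say. There are at most $2^{d_l}$ choices.
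\item The vector $p(h)y_l\in Y_{l-1}$, which is killed by $p_l/p$. As $Y_{l-1}$ has $l-1$ generators, there are at most $|\mathbb F|^{(l-1)(d_l-t)}$ choices.
\item The functional $(\,\cdot\,,y_l)$ on $Y_{l-1}$. It is already known on the image of the adjoint of $p(h)$, so there are at most $|\mathbb F|^{(l-1)t}$ choices.
\item The rest of the form. Two choices differ by an invariant form on the cyclic module $Y_l/Y_{l-1}$. There are at most $q^{d_l}$ of these, and at most $q^{d_l-1}$ in the alternating case.
\end{itemize}
Since $\sum(l-1)d_l\leq(k-1)d/2$, we obtain \eqref{eq:fix}. For $\SL_N$, an orbit is determined by a quotient of $Y$, a quotient of $Y^*$ and a pairing between them. Building the two quotients side by side gives at most $4^{d_l}q^{2(l-1)d_l+d_l}$ choices at step $l$, and \eqref{eq:fix} follows again.

Suppose first that an eigenspace of dimension $k=d-s$ belongs to a scalar of $H$. There are $O(q^\iota)$ such scalars. By \eqref{eq:wall}, the number of these $h$ is at most $C^d$ times $q^{2sr+1}$, $q^{s(r-1)}$ or $q^{sr}$, in the three cases of \eqref{eq:fix}. As $|H|\gg q^{\dim H}$, in each case they contribute to the average at most
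\[
C^dq^{\kappa d(d-r)+\iota-\kappa s(d-2r)}.
\]
Since $d\geq2r$, the sum over $s$ is within the required bound.

For any other $h$ we have $k\leq d/2$, because Galois conjugation or the invariant form gives a second eigenspace of dimension $k$. Then \eqref{eq:fix} gives $F(h)\leq4^dq^{\kappa d^2/2}\leq4^dq^{\kappa d(d-r)}$, except when $G=\Omega_N$ and $k=d/2$. In that case $h$ is semisimple with two eigenvalues $\lambda\neq\lambda^{-1}$, and all $d_l=2$. Each cyclic module now carries at most $q$ invariant quadratic forms. This saves a factor $q^k$ in \eqref{eq:fix} and gives the same bound.
\end{proof}

\subsection{Solution of Reduction~\ref{re:2}}

Fix $r$ as in Proposition~\ref{pr:level}, and consider the small characters to which it assigns this level. Let $m\geq2$ be an integer as close as possible to $N/(3r)$, and put $t=N/(3r)-m$. As $N>4r$, we have $t^2/m\leq\frac29$ and $2r\leq N/m\leq4r$. By \eqref{eq:alpha}, Proposition~\ref{pr:moment} and H\"older's inequality,
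\[
\sum_\chi|\chi(S)|^2\leq N\,C^r\,q^{E-\varepsilon D/m},\qquad E=\frac{D/9+\iota}m+\kappa r^2(m-1).
\]
A direct calculation gives
\[
E-\tfrac23\mu_r=\begin{cases}\dfrac{r^2t^2}m-\dfrac{r^2}3+\dfrac8{9m}\leq\dfrac{4-r^2}9&(\SL_N,\SU_N),\\[2ex]\dfrac{r^2t^2}{2m}-\dfrac{r^2}6-\dfrac r3+\dfrac N{18m}<0&(\Syp_N),\\[2ex]\dfrac{r^2t^2}{2m}-\dfrac{r^2}6+\dfrac r3-\dfrac N{18m}\leq\dfrac{r(4-r)}{18}&(\Omega_N).\end{cases}
\]
For $\Omega_N$ with $r=2$, the condition $\mu_2<D/6$ forces $N\geq10$. Then $|t|\leq\frac12$ and $N/m\geq5$, so $E-\frac23\mu_2\leq\frac14-\frac5{18}<0$. For $\SL_N$ and $\SU_N$ with $r=1$ and $N\geq8$, we have $|t|\leq\frac13$ and $m\geq3$, so $E\leq\frac23\mu_1$.

Thus $E\leq\frac23\mu_r$, unless $G$ is linear or unitary with $r=1$ and $N\in\{6,7\}$. Since $D/m\geq r(N-1)$, the total contribution outside that case is
\[
\ll N^{5/2}\sum_{r\geq1}\left(Cq^{-\varepsilon(N-1)}\right)^{3r/2}=o(1).
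\]

In the remaining case $q\to\infty$, and we are dealing with the irreducible Weil characters (see \cite{TZ97,GLT20}). There are at most $q+1$ of them. Each has the form $|H|^{-1}\sum_{\lambda\in H}\vartheta(\lambda)\tau(\lambda g)+O(1)$ for a character $\vartheta$ of the group $H$ of scalars. Hence $|\chi(g)|\ll1+q^{k-1}$, where $k=\max_{\lambda\in H}\dim\ker(g-\lambda)$. By \eqref{eq:wall}, applied in dimension $N$, a given $k$ occurs for a proportion $O(q^{1-k^2})$ of $G$. As $\alpha\geq q^{-16/3}$, we get $|\chi(S)|\ll q$. The contribution is $O(q^4/q^{N-1})=o(1)$. \qed

\section{Exceptional groups}\label{se:exc}

Here $q\to\infty$. By the lists of smallest degrees in \cite{Lub01}, small characters can occur only in $F_4(q)$ with $q$ odd, in $E_6(q)$ and ${}^2E_6(q)$, in $E_7(q)$, and in $E_8(q)$. Each of these groups has at most one small character $\chi$, of degree $\asymp q^8$, $q^{11}$, $q^{17}$, $q^{29}$ respectively. For $F_4$ it is a semisimple character. In the other cases it is the unipotent character attached to the reflection representation of the Weyl group, and equals the corresponding almost character up to sign \cite{Lus84}. We must show that $|\chi(S)|^3=o(\chi(1))$.
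\smallskip

\textit{Types $F_4$, $E_6$, ${}^2E_6$, $E_7$.} We use standard facts from \cite{DL76,Car85}. Let $\ell$ be the rank of the algebraic group, and let $g=su$ be a Jordan decomposition. Write $k$ for the semisimple rank of the centralizer of $s$, and $\ell+2b$ for the dimension of the centralizer of $g$. Then $b$ is an integer, at most the number of positive roots of the centralizer of $s$. There are $O(q^{\ell-k})$ classes with given $(k,b)$, so they cover a proportion $O(q^{-k-2b})$ of $G$.

The character $\chi$ is a bounded linear combination of Deligne--Lusztig characters; for $F_4$ see \cite[Thm.~10.7]{DL76}. The character formula and the orthogonality of Green functions \cite[Thms.~4.2 and 6.9]{DL76} give $|\chi(g)|^2\ll|C_G(g)|/q^\ell$, that is, $|\chi(g)|\ll q^b$. So the elements with given $(k,b)$ contribute
\[
\ll\min\{q^b,\ q^{D/9-k-b}\}
\]
to $\chi(S)$. Put $b_0=2,3,5$ for $D=52,78,133$ respectively. If $b>b_0$, then $k\geq2,3,3$ respectively. It follows that $D/9-k-b\leq b_0$, except for $E_7$ with $(k,b)=(3,6)$.

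In that case $g$ is semisimple with centralizer of type $A_3$. On the Weyl group of the centralizer, the reflection representation of $E_7$ is the sum of a trivial part and the reflection representation of $A_3$. The character formula then gives $|\chi(g)|=q^3\pm q^2+q+O(1)$. So in all cases $|\chi(S)|^3\ll q^{3b_0}=o(\chi(1))$.
\smallskip

\textit{Type $E_8$.} Here we bound the fourth moment of the real character $\chi$. Apart from $1$, $\chi=\phi_{8,1}$ and $\phi_{35,2}$, all irreducible characters have degree $\gg q^{56}$ \cite{Lub01}. Their multiplicities in $\chi^2$ therefore add up to $O(q^2)$. The three exceptions occur in the permutation character $1_P^G$, where $P$ is the parabolic subgroup of type $E_7$. So their multiplicities are at most $\langle\chi^2,1_P^G\rangle=\langle\chi,\chi\rangle_P$.

The unipotent radical $U$ of $P$ is a Heisenberg group of order $q^{1+56}$. By Harish-Chandra theory, $\chi|_P$ has two constituents that are trivial on $U$. A constituent that is nontrivial on $Z(U)$ has degree at least $q^{28}$. Any other lies above a nontrivial linear character of $U/Z(U)$, which $E_7(q)$ does not fix. Its degree is then $\gg q^{27}$, since proper subgroups of $E_7(q)$ have index $\gg q^{27}$ \cite{LS87}.

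Thus $\chi|_P$ has $O(q^2)$ constituents, counted with multiplicity. This gives $\langle\chi,\chi\rangle_P\ll q^4$ and $\langle\chi^2,\chi^2\rangle\ll q^8$. By H\"older's inequality,
\[
|\chi(S)|^3\ll(\alpha^{-1}q^8)^{3/4}\leq q^{80/3}=o(\chi(1)).
\]
This solves Reduction~\ref{re:2} in the last case, and Theorem~\ref{th:lie} is proved. \qed

\end{document}
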